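\documentclass[12pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathcal{R}}

\title{Random Posted Prices Give a Short Proof\\ of the Favorite-Object Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the reduction theorem of Noda and Okada for allocating
heterogeneous objects when payments are burned. In a symmetric continuum market
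with i.i.d.\ values and a log-concave CDF, the planner loses no residual
surplus by screening only on the value of the favorite object. Our proof rests
on a pointwise comparison. Once capacity is charged a shadow cost, any
single-dimensional mechanism that deters upward misreports is dominated, at
every type, by an explicit random posted price. Two elementary lemmas suffice,
and the value distribution need not be smooth.
\end{abstract}

\section{Introduction}

Queues, paperwork, and booking races ration many goods that cannot be sold.
These devices direct goods toward the people who want them most, but the effort
they extract benefits no one. A planner who uses them should therefore maximize
\emph{residual surplus}, the value of the allocation net of that effort.

For a single good, this problem was solved by \citet{HR08}. With several goods,
the planner can also screen by offering lotteries over objects that an agent
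does not like best. \citet[Theorem~1]{NO} prove that this instrument is useless
in a symmetric continuum market whose values are i.i.d.\ with a log-concave CDF.
The multidimensional problem then has the same value as a single-dimensional
problem in the agent's highest value. This theorem is the basis of their
analysis of object variety.

We ask how directly the theorem can be proved. The obstacle is that a
multidimensional mechanism induces a single-dimensional one that satisfies only
half of the incentive constraints: low types do not wish to imitate high types.
The induced allocation need not be monotone, so the usual virtual-value argument
does not apply. The original proof takes eleven lemmas. It first symmetrizes the
mechanism and rewrites it in terms of ranks. It then bounds utility by a
continuous induction, cuts the allocation into level sets, splits these into
countably many intervals, and compares the intervals with a single threshold.

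Our central observation is that a better mechanism can be written down. Let
$U(t)$ be the utility of type $t$ in the induced mechanism, and let $\lambda$ be
the shadow cost of capacity. Draw $c$ uniformly from $[0,1]$, and post as the
price the first point $a$ such that $U(s)-cs$ does not fall below $U(a)-ca$ on
$(a,a+\lambda)$. Net of the shadow cost, this random price yields at least as
much surplus as the induced mechanism \emph{at every type}.

Our first contribution is this comparison (Lemma~\ref{lem:price}). It follows
from a payment identity and a two-case check, and it does not mention the type
distribution. It replaces the continuous induction, the measurability analysis
of the level sets, and the exchange of intervals.

Our second contribution is to shorten the passage to one dimension
(Lemma~\ref{lem:average}). We use the quantile paths of \citet{NO}, but we leave
the coordinates unsorted and average over the paths at the outset.
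Symmetrization, rank mechanisms, and path-specific capacities are then
unnecessary. The complete proof is in Appendix~\ref{app} and relies on no result
from the mechanism design literature.

\section{Related Literature}

The closest work is \citet{NO}, to whom the theorem is due. We keep their
quantile paths, their Lipschitz bound along those paths, the resulting upward
incentive constraints, and their use of a supporting multiplier. Our price also
has an antecedent in their single-threshold exchange lemma, which selects, for
each level set of the allocation, the left end of the earliest interval with
positive expected net surplus. We define the threshold from $U$ and $\lambda$
alone, and this is what makes the comparison pointwise. We know of no earlier
statement of Lemma~\ref{lem:price} and of no other proof of the theorem.

Decomposing a type space into paths is an established technique.
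\citet{HH14} use it to study when a revenue-maximizing seller should price only
the favorite outcome. \citet{Yang25} combines a path decomposition with a
theorem that downward incentive constraints suffice. \citet{Tok26} gives related
stochastic monotonicity conditions for allocation without transfers.

Constraints in a single direction are also studied by \citet{Moore84},
\citet{Celik06}, \citet{KS25}, \citet{Yoon26}, and \citet{Yang26}. The
sufficiency results in this line concern a principal who values payments and
retains the downward constraints. Here payments are burned and the upward
constraints are retained. Our payment identity~\eqref{eq:identity} is a standard
envelope formula \citep{Myerson81,MS02}. It plays the role of the chain envelope
of \citet{NO} and the monotone envelope of \citet{KS25}. Viewing a
single-dimensional mechanism as a random posted price is likewise standard.

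Finally, recent work on residual surplus with many objects obtains approximation
guarantees in finite markets \citep{ESS24,GLT26,CLW26}. Those results allow more
general value distributions but do not give an exact reduction.

\section{Continuous Market}

This section recalls the environment of \citet{NO}, states their theorem, and
explains our argument.

\subsection{Model}

A unit mass of unit-demand agents faces $K\ge1$ object types. Each object type
has capacity $\bar m/K$, where $\bar m\in(0,1)$. An agent's valuation vector
$\bv$ lies in $V=[0,\bar v)^K$, where $0<\bar v\le\infty$. Its coordinates are
independent draws from a distribution $G$ on $[0,\bar v)$ that is continuous and
strictly increasing, with $G(0)=0$ and a finite mean.\footnote{\citet{NO} also
assume that $G$ is twice continuously differentiable with a positive density. If
the mean is infinite, both sides of Theorem~\ref{thm:main} are infinite: give
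every agent her favorite object for free with probability $\bar m$.}

A \emph{mechanism} consists of Borel maps $\bx:V\to[0,1]^K$ and
$p:V\to\mathbb R_+$, which specify allocation probabilities and a burned
payment. Write
\[
  u(\bv)\coloneqq\bv\cdot\bx(\bv)-p(\bv),
  \qquad
  X(\bv)\coloneqq\sum_{k=1}^K x_k(\bv).
\]
The mechanism is \emph{feasible} if, for all $k$ and all $\bv,\bv'\in V$,
\begin{align}
  \E[x_k(\bv)]&\le\bar m/K, \tag{resource constraint}\\
  u(\bv)&\ge\bv\cdot\bx(\bv')-p(\bv'), \tag{strategy-proofness}\\
  u(\bv)&\ge0, \tag{individual rationality}\\
  X(\bv)&\le1. \tag{unit demand}
\end{align}
Its \emph{residual surplus} is $RS(\bx,p)\coloneqq\E[u(\bv)]$.

\subsection{Reduction to a Single-Dimensional Environment}

Let $T\coloneqq\max_k v_k$. This variable has distribution $G^K$, and its mean
is finite because $T\le\sum_k v_k$. A \emph{reduced mechanism} consists of Borel
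maps $y:[0,\bar v)\to[0,1]$ and $q:[0,\bar v)\to\mathbb R_+$ such that
\begin{equation}\label{eq:reducedIC}
  t\,y(t)-q(t)\ge\max\{0,\;t\,y(s)-q(s)\}
  \qquad\text{for all }s,t\in[0,\bar v).
\end{equation}
The value of the \emph{reduced problem} with capacity $b\in[0,1]$ is
\[
  \R(b)\coloneqq\sup\bigl\{\E[T\,y(T)-q(T)]:
  (y,q)\text{ is a reduced mechanism and }\E[y(T)]\le b\bigr\}.
\]

\begin{definition}[CDF Log-Concavity]
$G$ is \emph{CDF log-concave} if $\log G$ is concave on $(0,\bar v)$.
\end{definition}

\begin{theorem}[\citealp{NO}]\label{thm:main}
Let $G$ be CDF log-concave. For all $K\ge1$ and $\bar m\in(0,1)$,
\[
  \sup_{(\bx,p)\text{ feasible}}RS(\bx,p)=\R(\bar m).
\]
The supremum is the same over feasible mechanisms that assign only favorite
objects and whose total allocation probability and payment depend only on
$\max_k v_k$.
\end{theorem}

One inequality is immediate, because a reduced mechanism can be used to ration
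the right to take a favorite object. For the other, let $U(t)$ and $Y(t)$ be the
average utility and the average total allocation probability of agents whose
highest value is $t$. Under CDF log-concavity, these agents can be matched with
those whose highest value is $s<t$ so that each coordinate falls by at most
$t-s$. Strategy-proofness then yields
\begin{equation}\label{eq:up}
  0\le U(t)-U(s)\le(t-s)Y(t)
  \qquad\text{for all }0\le s\le t<\bar v.
\end{equation}

Now charge a shadow cost $\lambda$ per unit of capacity, and think of allocation
probability as being sold in small units indexed by $c\in[0,1]$.
Under~\eqref{eq:up}, type $t$ buys the units $c\le Y(t)$, and the price she pays
for unit $c$ is a minimizer of $U(s)-cs$ over $s\in[0,t]$. Different types may
thus pay different prices for the same unit. We replace these prices by the
single price $a_c$ described in the introduction.

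This change helps the planner for three reasons. Types below $a_c$ gained at
most $\lambda$ from the unit, so withholding it loses nothing. Types above $a_c$
who bought the unit paid at least $a_c$, so they now burn weakly less. Types
above $a_c$ who did not buy it have values of at least $a_c+\lambda$, so serving
them covers the shadow cost. Since each posted price is a reduced mechanism, the
upper bound follows.

For an illustration, take $U(t)=\min\{t,1\}$, $Y(t)=1/\max\{t,1\}$, and
$\lambda=2$. This pair satisfies~\eqref{eq:up} with a nonincreasing allocation,
and its net surplus at $t$ is $(t-2)Y(t)$. Our rule gives $a_c=0$ for $c\le1/2$
and makes no offer for $c>1/2$. The result is a free lottery with probability
$1/2$, whose net surplus at $t>0$ is $(t-2)/2$. This is weakly larger at every
such type, because $Y$ crosses $1/2$ from above at $t=2$.

\subsection{Scope of the Argument}

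Some restriction on the distribution is needed, as \citet[Theorem~2]{NO} show by
example. Our proof uses the following one.

\begin{remark}
Independence of the coordinates and CDF log-concavity serve only to write
$\bv=\gamma(T,Z)$, where $Z$ is independent of $T$ and $\gamma$ is a Borel map
into $V$ with
\[
  \gamma(0,z)=0,
  \qquad
  0\le\gamma_k(t,z)-\gamma_k(s,z)\le t-s
  \quad\text{for all $k$, $z$, and $s\le t$.}
\]
The same proof therefore applies to every exchangeable distribution with
$\E[T]<\infty$ that has such a representation, even if $T$ has atoms.
\end{remark}

\section{Concluding Remarks}

The reduction follows from two separate facts. The first is distributional: CDF
log-concavity ensures that averaging over non-favorite values preserves the
upward incentive constraints. The second holds for every distribution: given a
shadow cost of capacity, a mechanism satisfying those constraints is dominated
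type by type by a random posted price. To extend the reduction to another
symmetric market, it is thus enough to verify~\eqref{eq:up}.

\begin{thebibliography}{99}

\bibitem[Cai et~al.(2026)]{CLW26}
Cai, Y., Y.~Li, and J.~Wu (2026): ``Artificial Currency and Separate Selling: A
Constant Approximation for Consumer Surplus,'' arXiv:2611.14509.

\bibitem[Celik(2006)]{Celik06}
Celik, G. (2006): ``Mechanism Design with Weaker Incentive Compatibility
Constraints,'' \emph{Games and Economic Behavior}, 56, 37--44.

\bibitem[Ezra et~al.(2024)]{ESS24}
Ezra, T., D.~Schoepflin, and A.~Shaulker (2024): ``Multi-Parameter Mechanisms
for Consumer Surplus Maximization,'' arXiv:2402.16972.

\bibitem[Goldner et~al.(2026)]{GLT26}
Goldner, K., T.~Lundy, and T.~Tsilivis (2026): ``A Constant-Factor Approximation
to Multidimensional Consumer Utility,'' arXiv:2610.10516.

\bibitem[Haghpanah and Hartline(2014)]{HH14}
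Haghpanah, N. and J.~Hartline (2014): ``Multi-dimensional Virtual Values and
Second-degree Price Discrimination,'' arXiv:1404.1341.

\bibitem[Hartline and Roughgarden(2008)]{HR08}
Hartline, J.~D. and T.~Roughgarden (2008): ``Optimal Mechanism Design and Money
Burning,'' in \emph{Proceedings of the 40th ACM Symposium on Theory of
Computing}, 75--84.

\bibitem[Kr\"ahmer and Strausz(2025)]{KS25}
Kr\"ahmer, D. and R.~Strausz (2025): ``Unidirectional Incentive Compatibility,''
\emph{Journal of Economic Theory}, 228, 106051.

\bibitem[Milgrom and Segal(2002)]{MS02}
Milgrom, P. and I.~Segal (2002): ``Envelope Theorems for Arbitrary Choice
Sets,'' \emph{Econometrica}, 70, 583--601.

\bibitem[Moore(1984)]{Moore84}
Moore, J. (1984): ``Global Incentive Constraints in Auction Design,''
\emph{Econometrica}, 52, 1523--1535.

\bibitem[Myerson(1981)]{Myerson81}
Myerson, R.~B. (1981): ``Optimal Auction Design,'' \emph{Mathematics of
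Operations Research}, 6, 58--73.

\bibitem[Noda and Okada(2026)]{NO}
Noda, S. and G.~Okada (2026): ``No Screening is More Efficient with Multiple
Objects,'' arXiv:2408.10077, revised version (first draft August 2024).

\bibitem[Tokarski(2026)]{Tok26}
Tokarski, F. (2026): ``Targeting Without Transfers,'' arXiv:2602.00487.

\bibitem[Yang(2025)]{Yang25}
Yang, F. (2025): ``Costly Multidimensional Screening,'' arXiv:2109.00487.

\bibitem[Yang(2026)]{Yang26}
Yang, F. (2026): ``Screening Frontiers,'' arXiv:2602.20087.

\bibitem[Yoon(2026)]{Yoon26}
Yoon, K. (2026): ``On the Sufficiency of Unidirectional Incentive Compatibility
in Auctions,'' arXiv:2606.03051.

\end{thebibliography}

\appendix
\part*{Appendix}

\section{Exact Reduction}\label{app}

Section~\ref{app:average} derives~\eqref{eq:up} from a feasible mechanism.
Section~\ref{app:price} constructs the random price, and
Section~\ref{app:proof} combines the two.

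\subsection{Averaging over Non-Favorite Values}\label{app:average}

\begin{lemma}[Averaging]\label{lem:average}
Let $G$ be CDF log-concave and let $(\bx,p)$ be feasible. There are Borel
functions $U:[0,\bar v)\to\mathbb R_+$ and $Y:[0,\bar v)\to[0,1]$ that
satisfy~\eqref{eq:up} and
\[
  U(0)=0,\qquad \E[U(T)]=RS(\bx,p),\qquad \E[Y(T)]\le\bar m.
\]
\end{lemma}

\begin{proof}
Since $T>0$ almost surely, we may set $Z_k\coloneqq G(v_k)/G(T)\in[0,1]$.
Conditional on $T\le t$, the variables $W_k\coloneqq G(v_k)/G(t)$ are
independent and uniform on $[0,1]$, and $Z_k=W_k/\max_jW_j$. The conditional law
of $Z$ is thus the same for every $t\in(0,\bar v)$, so $Z$ is independent of
$T$.

Define a random path by $\gamma_k(t)\coloneqq G^{-1}(Z_kG(t))\in[0,t]$, so that
$\bv=\gamma(T)$. Each $\gamma_k$ is nondecreasing. We claim that
$\gamma_k(t)\le\gamma_k(s)+t-s$ for $s\le t$. This is clear if $s=0$ or $Z_k=0$.
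Otherwise, $w\coloneqq\gamma_k(s)$ lies in $(0,s]$, and concavity of $\log G$
gives
\[
  G(w+t-s)\ge G(w)\,\frac{G(t)}{G(s)}=Z_kG(t)=G(\gamma_k(t)),
\]
which proves the claim.

Let $U(t)\coloneqq\E[u(\gamma(t))]$ and $Y(t)\coloneqq\E[X(\gamma(t))]$, with
expectations taken over $Z$. Individual rationality, unit demand, and $p\ge0$
give $0\le u(\gamma(t))\le t$, so $U$ is finite and $U(0)=0$. By independence,
$\E[U(T)]=RS(\bx,p)$ and $\E[Y(T)]=\E[X(\bv)]\le\bar m$. Finally, for $s\le t$,
strategy-proofness between $\gamma(s)$ and $\gamma(t)$ gives
\[
  \bigl(\gamma(t)-\gamma(s)\bigr)\cdot\bx(\gamma(s))
  \le u(\gamma(t))-u(\gamma(s))
  \le\bigl(\gamma(t)-\gamma(s)\bigr)\cdot\bx(\gamma(t)).
\]
The left side is nonnegative, and the right side is at most
$(t-s)X(\gamma(t))$ by the claim. Taking expectations yields~\eqref{eq:up}.
\end{proof}

\subsection{Domination by a Random Posted Price}\label{app:price}

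A price of $\infty$ means that no offer is made, and a product with a vanishing
indicator is read as zero.

\begin{lemma}[Random posted price]\label{lem:price}
Let $U:[0,\bar v)\to\mathbb R_+$ and $Y:[0,\bar v)\to[0,1]$
satisfy~\eqref{eq:up} and $U(0)=0$. For every $\lambda\ge0$, there is a
nondecreasing map $c\mapsto a_c$ from $[0,1]$ to $[0,\infty]$ such that
\[
  U(t)-\lambda Y(t)\le\int_0^1(t-a_c-\lambda)\,\one\{t>a_c\}\,dc
  \qquad\text{for all }t\in[0,\bar v).
\]
\end{lemma}

\begin{proof}
Let $f_c(s)\coloneqq U(s)-cs$, which is continuous by~\eqref{eq:up}. Call
$a\in[0,\bar v)$ \emph{$c$-stable} if $f_c(s)\ge f_c(a)$ for every type
$s\in(a,a+\lambda)$. The set of $c$-stable points is closed in $[0,\bar v)$ and
shrinks as $c$ rises. Let $a_c$ be its smallest element, or $\infty$ if it is
empty. Then $a_c$ is nondecreasing in $c$.

Fix $t$. Let $\tau_c$ be a minimizer of $f_c$ on $[0,t]$, and put
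$P(c)\coloneqq c\tau_c-U(\tau_c)=\max_{s\le t}\{cs-U(s)\}$. For $c<c'$,
\[
  (c'-c)\,\tau_c\le P(c')-P(c)\le(c'-c)\,\tau_{c'}.
\]
Thus $\tau_c$ is nondecreasing, and taking Riemann sums gives
$P(c')-P(0)=\int_0^{c'}\tau_c\,dc$. We have $P(0)=0$ because $U\ge U(0)=0$, and
$P(Y(t))=tY(t)-U(t)$ by~\eqref{eq:up}. Therefore,
\begin{equation}\label{eq:identity}
  U(t)-\lambda Y(t)=\int_0^{Y(t)}(t-\tau_c-\lambda)\,dc.
\end{equation}
It now suffices to show that, for every $c\in[0,1]$,
\begin{equation}\label{eq:compare}
  (t-\tau_c-\lambda)\,\one\{c\le Y(t)\}\le(t-a_c-\lambda)\,\one\{t>a_c\}.
\end{equation}

Suppose first that $t\le a_c$. If $t-\tau_c>\lambda$, then
$(\tau_c,\tau_c+\lambda)\subseteq[0,t]$, so $\tau_c$ is a $c$-stable point below
$a_c$. This is impossible. Hence the left side of~\eqref{eq:compare} is at most
zero, and the right side is zero.

Suppose next that $t>a_c$. Then $f_c\ge f_c(\tau_c)$ on $[0,a_c]$, and
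$f_c\ge f_c(a_c)\ge f_c(\tau_c)$ at all types in $(a_c,a_c+\lambda)$. If
$\tau_c<a_c$, these two intervals cover $(\tau_c,\tau_c+\lambda)$, so $\tau_c$
is again a $c$-stable point below $a_c$. Hence $\tau_c\ge a_c$, which
proves~\eqref{eq:compare} when $c\le Y(t)$. When $c>Y(t)$, inequality
\eqref{eq:up} gives $U(t)-U(a_c)<c(t-a_c)$, that is, $f_c(t)<f_c(a_c)$.
Stability of $a_c$ then forces $t\ge a_c+\lambda$. The right side
of~\eqref{eq:compare} is therefore nonnegative, and the left side is zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:proof}

\begin{proof}
The function $\R$ is nondecreasing and takes values in $[0,\E[T]]$. It is
concave because a convex combination of reduced mechanisms is a reduced
mechanism. Since $\bar m\in(0,1)$, it has a supporting line at $\bar m$ with
some slope $\lambda\ge0$. Posting a price $a\in[0,\infty]$, that is, setting
$y(t)=\one\{t>a\}$ and $q(t)=a\,\one\{t>a\}$, is a reduced mechanism that uses
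capacity $b=\Pr(T>a)$. Hence
\begin{equation}\label{eq:support}
  \E\bigl[(T-a-\lambda)\,\one\{T>a\}\bigr]
  \le\R(b)-\lambda b\le\R(\bar m)-\lambda\bar m.
\end{equation}
Given a feasible $(\bx,p)$, take $(U,Y)$ from Lemma~\ref{lem:average} and
$(a_c)$ from Lemma~\ref{lem:price}. Then
\begin{align*}
  RS(\bx,p)-\lambda\bar m
  &\le\E[U(T)-\lambda Y(T)]\\
  &\le\int_0^1\E\bigl[(T-a_c-\lambda)\,\one\{T>a_c\}\bigr]\,dc
  \le\R(\bar m)-\lambda\bar m.
\end{align*}
The second step uses Fubini's theorem, which applies because $a_c$ is monotone
in $c$ and the integrand is bounded in absolute value by $T+\lambda$. The last
step is~\eqref{eq:support}. Thus $RS(\bx,p)\le\R(\bar m)$.

Conversely, let $(y,q)$ be a reduced mechanism with $\E[y(T)]\le\bar m$. Charge
$q(t)$ to an agent whose highest reported value is $t$, and give her a reported
favorite with total probability $y(t)$, split equally among ties. By symmetry,
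the use of each object type is $\E[y(T)]/K\le\bar m/K$. An agent whose highest
value is $t$ earns $t\,y(t)-q(t)$ by reporting truthfully, and at most
$t\,y(s)-q(s)$ from a report with maximum $s$. By~\eqref{eq:reducedIC}, the
mechanism is strategy-proof and individually rational, and it satisfies unit
demand because $y\le1$. Its residual surplus is $\E[T\,y(T)-q(T)]$. Taking the
supremum over $(y,q)$ proves the reverse inequality. These mechanisms have the
form described in the theorem, so its second assertion follows as well.
\end{proof}

\end{document}
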